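\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsfonts,amsthm,amssymb,mathrsfs,amsmath}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Hi}{\mathscr{H}}
\newcommand{\Cy}{\mathscr{C}}
\newcommand{\dprod}[2]{\left\langle #1,#2\right\rangle}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title{Simplicity of singular spectrum for higher rank Anderson models: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the singular spectrum of $H^\omega=\Delta+\sum_{n\in\ZZ^d}\omega_nP_n$ on $\ell^2(\ZZ^d)$ is almost surely simple. Here the $P_n$ project onto the cells of a tiling by $l_1\times\cdots\times l_d$ boxes, and the $\omega_n$ are independent and uniformly bounded, with absolutely continuous laws. The dimension and the side lengths are arbitrary. This contains a theorem of Mallick, who bounded the multiplicity by $2^d-d$ and obtained simplicity under arithmetic conditions on the $l_i$. The proof rests on one resolvent inequality and on the explicit spectrum of the Laplacian in a large box.
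\end{abstract}

\section{Introduction}

Disorder is expected to remove degeneracies from the singular spectrum of a Schr\"odinger operator. For the Anderson model, where each random variable multiplies a rank one projection, Simon \cite{S} proved that the point spectrum is almost surely simple. Jak\v{s}i\'c--Last \cite{JL} extended this to the whole singular spectrum.

When the potential is constant on boxes, the symmetries of a box become an obstacle. Naboko--Nichols--Stolz \cite{NNS} proved simplicity of the point spectrum for $l\times1\times\cdots\times1$ boxes and for $2\times2$ boxes. They left open both the general box and the singular continuous spectrum. Mallick \cite{M} bounded the multiplicity of the singular spectrum by $2^d-d$ for every box, and proved simplicity for special side lengths. His proof uses Poltoratskii's theorem to reduce the question to the Green matrix of one cell, and then expands the eigenvalues of that matrix to several orders at large energy.

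Dolai--Mallick \cite{DM} carried out the reduction for general finite rank perturbations, again through Poltoratskii's theorem. They deduced that the multiplicity is at most the largest eigenvalue multiplicity of the Laplacian restricted to one cell. For an $l\times l$ cell this is at least $l$, so it does not replace the expansion in \cite{M}. Mallick--Krishna \cite{MK} combined \cite{DM} with a common shift of finitely many random variables, and derived multiplicity bounds from Minami type estimates for laws of full support.

We give a direct proof of Mallick's theorem, which also removes its restrictions. Fix $d,l_1,\dots,l_d\in\NN$ and let $P_n$, $n\in\ZZ^d$, be multiplication by the indicator function of the cell
$$\Lambda(n)=\{x\in\ZZ^d: n_il_i<x_i\leq(n_i+1)l_i\text{ for all }i\}.$$
On $\ell^2(\ZZ^d)$, with standard basis $\{\delta_x\}$, consider
\begin{equation}\label{eqModel}
H^\omega=\Delta+\sum_{n\in\ZZ^d}\omega_nP_n,\qquad (\Delta u)(x)=\sum_{\norm{y-x}_1=1}u(y).
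\end{equation}
The real random variables $\omega_n$ are independent. Their laws are absolutely continuous and are supported in a common bounded interval.

For a bounded self-adjoint operator $H$, write $\Hi_{ac}(H)$ for its absolutely continuous subspace and $\Hi_{sing}(H)=\Hi_{ac}(H)^\perp$ for its singular subspace. Let $\Cy(H,\phi)$ be the closed span of $\{H^k\phi:k\geq0\}$.

\begin{theorem}\label{thmMain}
Let $H^\omega$ be given by \eqref{eqModel}, with $d$ and $l_1,\dots,l_d$ arbitrary. Almost surely,
$$\Hi_{sing}(H^\omega)\subseteq\Cy(H^\omega,\delta_x)\qquad\text{for every }x\in\ZZ^d.$$
In particular, the singular spectrum of $H^\omega$ is almost surely simple.
\end{theorem}

Since $1\leq 2^d-d$, all three parts of \cite[Theorem 1.1]{M} follow at once.

\begin{corollary}[Mallick]
Let $l_1,\dots,l_d\geq2$. Almost surely, the singular spectrum of $H^\omega$
\begin{enumerate}
\item is simple if $d=2$ and $l_1+1$, $l_2+1$ are coprime;
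\item is simple if $d>2$ and the numbers $l_i+1$ are pairwise coprime and coprime to $6$;
\item has multiplicity at most $2^d-d$ in all cases.
\end{enumerate}
\end{corollary}

Theorem \ref{thmMain} also contains \cite[Corollary 1.2]{M}, where some $l_i$ equal $1$. To our knowledge, simplicity for arbitrary side lengths is new.

\subsection{Ideas of proof}

Let $B$ be any finite union of cells and let $P_B$ be the projection onto $\ell^2(B)$. Adding $\lambda$ to every random variable in $B$ turns $H^\omega$ into $H^\omega+\lambda P_B$. So we need not work with one cell, whose shape is prescribed, and may choose a convenient box. We take the sides of $B$ to be $p_i-1$, where the $p_i\equiv1\pmod{l_i}$ are large distinct primes. Every $\delta_x$ with $x\in B$ is then cyclic for the matrix $P_B\Delta P_B$, and therefore for almost every $P_BH^\omega P_B$.

Lemma \ref{lemCrit} carries this cyclicity over to the singular part of the infinite volume operator. We project a vector of $\ell^2(B)$ onto $\Cy(H^\omega,\delta_x)^\perp$ and bound the Poisson integral of its scalar spectral measure. The bound shows that this measure is absolutely continuous. Since $B$ can be made to contain any site, the theorem follows. Thus we need neither Poltoratskii's theorem, nor the multiplicity theory of matrix measures, nor eigenvalue expansions, nor a comparison of the subspaces generated by different cells.

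Several ingredients come from earlier work. The common shift is used in \cite{MK}. Checking a determinant condition on the Green matrix at infinity, passing to boundary values, and discarding the exceptional energies by spectral averaging is the scheme of \cite{S,NNS} for the point spectrum. The way we use cyclicity of a matrix is the easy half of the Hautus test \cite{H}. Cyclotomic fields appear in \cite[Lemma 4.2]{M}, where they are applied to a single cell. What we add is the inequality \eqref{eqKey} and the choice of $B$.

Section 2 proves the criterion and Section 3 proves the theorem. Section 4 contains the computation for $B$ and a proof of spectral averaging. A routine measurability check is in the appendix.

\section{Criterion for cyclicity}

We use two classical facts about boundary values from the upper half plane $\CC^+$.
\begin{itemize}
\item[(A)] (Fatou, F.~and M.~Riesz; see \cite[Chapter 2]{D}.) If $f\not\equiv0$ is a quotient of two bounded holomorphic functions on $\CC^+$, then $f(t+\iota0)=\lim_{\epsilon\downarrow0}f(t+\iota\epsilon)$ exists and is finite and non-zero for Lebesgue almost every $t\in\RR$.
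\item[(B)] (de la Vall\'ee Poussin; see \cite[Chapter 11]{S2}.) Let $\nu$ be a finite positive measure on $\RR$ and $F_\nu(z)=\int(s-z)^{-1}d\nu(s)$. The singular part of $\nu$ is carried by the set of $t$ for which $\im F_\nu(t+\iota\epsilon)\to\infty$ as $\epsilon\downarrow0$.
\end{itemize}
The quotients in (A), together with $0$, form an algebra. It contains each $F_\nu$, because $1/(F_\nu+\iota)$ is bounded on $\CC^+$.

Let $H$ be a bounded self-adjoint operator on a Hilbert space $\Hi$, and let $P$ be an orthogonal projection of finite rank $N$. For $\lambda\in\RR$ and $z\in\CC^+$ set
$$H_\lambda=H+\lambda P,\qquad G(z)=P(H-z)^{-1}P:P\Hi\to P\Hi,$$
and denote the spectral projections of $H_\lambda$ by $E_\lambda(\cdot)$. For $u\in P\Hi$ we have
\begin{align}
\im\dprod{u}{G(z)u}&=\im z\,\norm{(H-z)^{-1}u}^2,\label{eqIm}\\
(H_\lambda-z)^{-1}(I+\lambda G(z))u&=(H-z)^{-1}u.\label{eqRes}
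\end{align}
To check the second identity, apply $H_\lambda-z$ to both sides.

\begin{lemma}\label{lemCrit}
Suppose that $\phi\in P\Hi$ is cyclic for the matrix $PHP:P\Hi\to P\Hi$. Let $Q_\lambda$ be the orthogonal projection onto $\Cy(H_\lambda,\phi)^\perp$. Then for Lebesgue almost every $\lambda$,
$$Q_\lambda v\in\Hi_{ac}(H_\lambda)\qquad\text{for all }v\in P\Hi.$$
\end{lemma}

\begin{proof}
The vector $\phi$ is cyclic for a linear map $T$ of $P\Hi$ exactly when
$$\kappa(T):=\det(\phi,T\phi,\dots,T^{N-1}\phi)\neq0.$$
This is an open condition on $T$, and it is unaffected by replacing $T$ with $aT+bI$, $a\neq0$. By the Neumann series, $-z^2G(z)-zI\to PHP$ as $|z|\to\infty$. Hence $\kappa(G(z))\neq0$ for large $|z|$. By polarization, the entries of $G$ are linear combinations of functions $F_\nu$, so they and $\kappa(G)$ lie in the algebra above. By (A) there is a Borel set $M$ of Lebesgue measure zero such that
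$$G(t+\iota0)\text{ exists and has $\phi$ as a cyclic vector, for all }t\notin M.$$
The set $M$ does not depend on $\lambda$. By spectral averaging (Lemma \ref{lemAvg}), $E_\lambda(M)P=0$ for almost every $\lambda$.

Fix such a $\lambda\neq0$ and a vector $v\in P\Hi$. Let $\nu$ be the spectral measure of $Q_\lambda v$ for $H_\lambda$. As $Q_\lambda$ commutes with $H_\lambda$,
$$\nu(M)=\norm{Q_\lambda E_\lambda(M)v}^2=0.$$
By (B), it remains to show that $\im F_\nu(t+\iota\epsilon)$ stays bounded as $\epsilon\downarrow0$, for each $t\notin M$.

Fix $t\notin M$, write $z=t+\iota\epsilon$, and for $\epsilon\geq0$ define
$$L_\epsilon:\CC\oplus P\Hi\to P\Hi,\qquad L_\epsilon(c,u)=c\phi+(I+\lambda G(t+\iota\epsilon))u.$$
The range of $L_0$ contains $(I+\lambda G(t+\iota0))^k\phi$ for every $k\geq0$, and these vectors span $P\Hi$. So $L_0$ has a linear right inverse $R$, and $L_\epsilon R\to I$. For small $\epsilon>0$ put $(c_\epsilon,u_\epsilon)=R(L_\epsilon R)^{-1}v$. Then $u_\epsilon$ stays bounded as $\epsilon\downarrow0$, and
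$$v=c_\epsilon\phi+(I+\lambda G(z))u_\epsilon.$$
Apply $Q_\lambda(H_\lambda-z)^{-1}$ to this equation. It annihilates $\phi$, so \eqref{eqRes} gives
$$(H_\lambda-z)^{-1}Q_\lambda v=Q_\lambda(H-z)^{-1}u_\epsilon.$$
Taking norms and using \eqref{eqIm}, we obtain
\begin{equation}\label{eqKey}
\begin{split}
\im F_\nu(z)&=\epsilon\norm{(H_\lambda-z)^{-1}Q_\lambda v}^2\\
&\leq\epsilon\norm{(H-z)^{-1}u_\epsilon}^2=\im\dprod{u_\epsilon}{G(z)u_\epsilon}.
\end{split}
\end{equation}
The right side is bounded as $\epsilon\downarrow0$, because $u_\epsilon$ and $G(t+\iota\epsilon)$ are.
\end{proof}

\section{Proof of main result}

\begin{proof}[Proof of Theorem \ref{thmMain}]
For a bounded real sequence $\omega$, let $Q^\omega_x$ be the orthogonal projection onto $\Cy(H^\omega,\delta_x)^\perp$. Fix $x,y\in\ZZ^d$. We claim that the set
\begin{equation}\label{eqBad}
Z=\{\omega:Q_x^\omega\delta_y\notin\Hi_{ac}(H^\omega)\},
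\end{equation}
which is measurable by Lemma \ref{lemMeas}, has probability zero.

Choose $a_i\in l_i\ZZ$ with $a_i<\min(x_i,y_i)$. For every $l$ there are infinitely many primes congruent to $1$ modulo $l$ (see \cite[Chapter 2]{W}). So we can choose distinct primes $p_i\geq7$ with $p_i\equiv1\pmod{l_i}$ and $a_i+p_i>\max(x_i,y_i)$. The box
$$B=\prod_{i=1}^d\{a_i+1,\dots,a_i+p_i-1\}$$
contains $x$ and $y$. Since $l_i$ divides $a_i$ and $p_i-1$, we have $P_B=\sum_{n\in J}P_n$ for a finite set $J\subset\ZZ^d$.

Freeze the variables $\omega_n$ with $n\notin J$. Write $H(w)$ for the operator whose remaining variables are $w\in\RR^J$, and let $Z'\subseteq\RR^J$ be the corresponding section of $Z$. With $\phi=\delta_x$ and $P=P_B$, the determinant $\kappa(P_BH(w)P_B)$ is a polynomial in $w$. At $w=0$ it equals $\kappa(P_B\Delta P_B)$, which is non-zero by Lemma \ref{lemBox}. Hence $\delta_x$ is cyclic for $P_BH(w)P_B$ for Lebesgue almost every $w$.

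Let $\mathbf 1=(1,\dots,1)\in\RR^J$, so that $H(w)+\lambda P_B=H(w+\lambda\mathbf 1)$. For each $w$ as above, Lemma \ref{lemCrit} with $v=\delta_y$ shows that $w+\lambda\mathbf 1\notin Z'$ for almost every $\lambda$. By translation invariance and Fubini's theorem, the Lebesgue measure of $Z'$ is
$$|Z'|=\int_0^1|Z'-\lambda\mathbf 1|\,d\lambda=\int_{\RR^J}\int_0^1\chi_{Z'}(w+\lambda\mathbf 1)\,d\lambda\,dw=0.$$
The random vector $(\omega_n)_{n\in J}$ has a density and is independent of the frozen variables. Therefore $\mathbb P(Z)=0$, as claimed.

There are countably many pairs $x,y$, and the $\delta_y$ span a dense subspace. So almost surely the range of every $Q^\omega_x$ lies in $\Hi_{ac}(H^\omega)$. Taking orthogonal complements gives $\Hi_{sing}(H^\omega)\subseteq\Cy(H^\omega,\delta_x)$. The projection of $\delta_x$ onto $\Hi_{sing}(H^\omega)$ is then a cyclic vector for the singular part of $H^\omega$, which is therefore simple.
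\end{proof}

\section{Auxiliary results}

The first lemma is the only place where the form of $\Delta$ matters. Its proof uses the fact that the $m$-th cyclotomic field has degree $\varphi(m)$ over $\QQ$, where $\varphi$ is Euler's function (see \cite[Chapter 2]{W}).

\begin{lemma}\label{lemBox}
Let $p_1,\dots,p_d\geq7$ be distinct primes and let $B$ be a translate of $\prod_i\{1,\dots,p_i-1\}$. Then every $\delta_x$, $x\in B$, is cyclic for $P_B\Delta P_B$ on $\ell^2(B)$.
\end{lemma}

\begin{proof}
We may take $B=\prod_i\{1,\dots,p_i-1\}$. An orthogonal basis of eigenfunctions, with their eigenvalues, is
$$\psi_k(x)=\prod_{i=1}^d\sin\frac{\pi k_ix_i}{p_i},\qquad \theta_k=\sum_{i=1}^d2\cos\frac{\pi k_i}{p_i},\qquad k\in B.$$
No $\psi_k$ vanishes at $x$, since $p_i\nmid k_ix_i$. So it suffices to show that the $\theta_k$ are distinct.

Each $\zeta_j=-e^{\iota\pi/p_j}$ is a primitive $p_j$-th root of unity. Fix $i$ and write $p=p_i$. For $1\leq r<p$ we have
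$$2\cos\frac{\pi r}{p}=f_r(\zeta_i),\qquad\text{where } f_r(X)=(-1)^r(X^r+X^{p-r}).$$
The polynomial $f_r$ determines $r$: its exponents give the pair $\{r,p-r\}$, and its sign tells these two apart because $p$ is odd.

Let $q=\prod_{j\neq i}p_j$, so that $K=\QQ(\zeta_j:j\neq i)$ is the $q$-th cyclotomic field. The degree of $\zeta_i$ over $K$ is $\varphi(pq)/\varphi(q)=p-1$. Its minimal polynomial over $K$ is thus $\Phi=1+X+\cdots+X^{p-1}$.

If $\theta_k=\theta_m$, then $\zeta_i$ is a root of $f_{k_i}-f_{m_i}+c$ for some $c\in K$. This polynomial has degree at most $p-1$, so it is a constant multiple of $\Phi$. But it has at most five terms, while $\Phi$ has $p\geq7$. It is therefore zero, which forces $c=0$ and $k_i=m_i$. As $i$ was arbitrary, $k=m$.
\end{proof}

The second lemma is a well known form of spectral averaging \cite[Corollary 4.2]{CH}. We include a proof for finite rank, in the notation of Section 2.

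\begin{lemma}\label{lemAvg}
If $M\subset\RR$ is a Borel set with $|M|=0$, then $E_\lambda(M)P=0$ for Lebesgue almost every $\lambda$.
\end{lemma}

\begin{proof}
The measures $\sigma_\lambda=\tr(PE_\lambda(\cdot)P)$ depend weakly continuously on $\lambda$. Put $\sigma=\int_\RR\sigma_\lambda\,d\lambda$ and fix $z=t+\iota\epsilon\in\CC^+$. By \eqref{eqIm} the eigenvalues $g_1,\dots,g_N$ of $G(z)$, counted with algebraic multiplicity, lie in $\CC^+$. So do the numbers $h_j=-1/g_j$. By \eqref{eqRes},
$$F_{\sigma_\lambda}(z)=\tr\big(G(z)(I+\lambda G(z))^{-1}\big)=\sum_{j=1}^N\frac1{\lambda-h_j}.$$
Integrating the imaginary part over $\lambda$ gives
$$\int\frac{\epsilon\,d\sigma(s)}{(s-t)^2+\epsilon^2}=N\pi.$$
The kernel is at least $1/(2\epsilon)$ for $|s-t|\leq\epsilon$. Hence $\sigma(U)\leq N\pi|U|$ for every interval $U$, and so $\sigma(M)=0$. Thus for almost every $\lambda$ we have $\sigma_\lambda(M)=0$, that is, $E_\lambda(M)P=0$.
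\end{proof}

\appendix
\section{Appendix}

We equip the set of bounded real sequences $\omega$ with the $\sigma$-algebra generated by the coordinates.

\begin{lemma}\label{lemMeas}
The set $Z$ in \eqref{eqBad} is measurable.
\end{lemma}

\begin{proof}
The entries of $(H^\omega)^k$ are polynomials in finitely many $\omega_n$. The Gram--Schmidt procedure, applied to the vectors $(H^\omega)^k\delta_x$, shows that $Q_x^\omega\delta_y$ is measurable in $\omega$. Hence so are the moments of its compactly supported spectral measure $\nu^\omega$. By polynomial approximation and monotone convergence, $\nu^\omega(U)$ is measurable for each open set $U$.

Let $\mathcal U$ be the countable family of finite unions of open intervals with rational endpoints. The measure $\nu^\omega$ is absolutely continuous if and only if
$$\inf_{j\geq1}\ \sup\{\nu^\omega(U):U\in\mathcal U,\ |U|<1/j\}=0,$$
and this is a measurable condition.
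\end{proof}

\end{document}
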